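\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Optimal Trade-off between Budget and Diameter\\ for Augmenting Paths and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that new edges, each with its own length and cost, may be added to an $n$-vertex graph within a budget $B$, and that the diameter is to be minimized. We determine how well this can be done in polynomial time by an algorithm that may spend $\beta B$. For $\beta=1$ and for every non-integer constant $\beta>1$, the best approximation ratio has exponent exactly $1/\lfloor\beta\rfloor$. Specifically, the ratio $O(n^{1/\lfloor\beta\rfloor})$ can be achieved, and the ratio $n^{1/\lfloor\beta\rfloor-\eta}$ is NP-hard for every $\eta>0$. The lower bound holds even if the graph is a path and all costs are one. In particular, the $(3k+2)$-approximation of Frati et al.\ for adding $k$ edges is essentially optimal, and it remains so if $1.99k$ edges may be added, whereas $2.01k$ edges allow the ratio $O(\sqrt{k})$. The same trade-off holds for bounded-diameter minimum-cost spanning trees.
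\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose we are given a network and a budget for building new links, and we want to bring its two farthest nodes as close together as possible. We study how well this can be done in polynomial time. The precise problem is the following.

Let $G=(V,E)$ be an undirected graph with $n\geq 2$ vertices. Some of the non-adjacent pairs of vertices, possibly all of them, are {\em candidate edges}. Every edge and every candidate edge $e$ has a non-negative integer {\em length} $\ell(e)$. Every candidate edge also has a positive integer {\em cost} $c(e)$. For a set $F$ of candidate edges, $G+F$ is the graph obtained by adding $F$ to $G$, and $\diam(G+F)$ is the largest shortest-path distance in it. Given an integer {\em budget} $B$, let
\[
\lambda^*=\min\{\diam(G+F)\mid c(F)\leq B\},
\]
which we assume to be finite. As in Frati et al.~\cite{FGGM}, we call this the {\em bounded-cost minimum-diameter edge addition problem}, or BCMD. With {\em unit costs}, it asks for the best $k=B$ new edges. A {\em $(\beta,\rho)$-approximation} is a polynomial-time algorithm that returns a set $F$ with $c(F)\leq\beta B$ and $\diam(G+F)\leq\rho\lambda^*$.

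If $G$ is a path, the lengths form a metric, and one edge is added, Wang~\cite{Wang} solved the problem exactly in $O(n\log n)$ time. Much less is known for $k$ edges of arbitrary lengths. To our knowledge, the best polynomial-time ratio within the budget is $3k+2$~\cite{FGGM}, and the published lower bounds on $\rho$ are small constants, even for arbitrary costs.

We close this gap, and we also determine what is gained by exceeding the budget. Let $\beta\geq1$ be a constant, and let $h=\lfloor\beta\rfloor$ and $q=\min\{n,B+1\}$. We prove two results.
\begin{enumerate}
\item If $\beta=1$ or $\beta$ is not an integer, then BCMD has a deterministic $(\beta,O(q^{1/h}))$-approximation (Theorem~\ref{theo:upper}).
\item Unless $\mathrm{P}=\mathrm{NP}$, BCMD has no $(\beta,n^{1/h-\eta})$-approximation for any constant $\eta>0$. This holds even if $G$ is a path, every non-adjacent pair is a candidate edge, and all costs are one (Theorem~\ref{theo:lower}).
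\end{enumerate}
Thus the optimal exponent is a step function of the budget. It is $1$ for $1\leq\beta<2$, it is $1/2$ for $2<\beta<3$, it is $1/3$ for $3<\beta<4$, and so on. We do not settle the exponent at the jump points $\beta=2,3,\ldots$ themselves, but we show that the budget $(h+o(1))B$ already suffices for the ratio $q^{1/h+o(1)}$.

Both results carry over to the {\em bounded-diameter minimum-cost spanning tree problem} with arbitrary lengths, also known as the length-constrained or shallow-light spanning tree problem (Corollaries~\ref{cor:treeupper} and~\ref{cor:treelower}).

\subsection{Related Work}

For one new edge on a path in a metric space, Gro{\ss}e et al.~\cite{GGKSS} gave an $O(n\log^3 n)$ time algorithm. Wang~\cite{Wang} reduced the time to $O(n\log n)$, and Bil\`o~\cite{Bilo} obtained the same bound for trees. Adding $k$ edges to a general graph is NP-hard~\cite{SBL}. Constant ratios are known when all new edges have the same length~\cite{BGP,DZ,LMS} and for trees in a metric space~\cite{BGLP}. Our lower bound shows that without such an assumption on the lengths, a path is already as hard as any graph.

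For arbitrary lengths and costs, Dodis and Khanna~\cite{DK} studied how much budget is needed to achieve $\rho=1$. Frati et al.~\cite{FGGM} achieved $\rho=4$ within the budget, in time exponential in $B$. For unit costs they also gave polynomial-time $(1,3k+2)$-, $(k,4)$-, and $((k+1)^2,3)$-approximations.

Algorithms for bounded-diameter spanning trees also apply to BCMD. Marathe et al.~\cite{MRSRRH} gave an $(O(\log n),O(\log n))$-approximation. Hershkowitz and Huang~\cite{HH1} gave a randomized $(O(n^{\epsilon}/\epsilon),O(1/\epsilon))$-approximation. The result closest to our algorithm is the $(O(1/\epsilon),O(n^{\epsilon}/\epsilon))$-approximation of Kapoor and Sarwat~\cite{KS}, which shows that an exponent $O(1/\beta)$ is attainable. The published hardness results that we know of, e.g.,~\cite{BGP,DK,FGGM,HH2,Plesnik}, concern diameter ratios of at most $2$.

\subsection{Our Approaches}

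Our algorithm works in $h$ rounds, following the scheme of Kapoor and Sarwat~\cite{KS}. Each round connects a set of vertices by a tree and keeps a $q^{-1/h}$ fraction of them for the next round. The usual way to connect a subset is a minimum spanning tree of its pairwise distances, which may cost $2B$. This factor of two would roughly double the exponent. We show that a round can be done at cost $(1+\epsilon)B$ while the total length of the tree stays proportional to the size of the subset. To this end, we enlarge the subset to a sequence of finer and finer nets. Since an optimal solution must pay for reaching {\em every} vertex, one of these nets has a cheap minimum spanning tree.

For the lower bound, we start from a vertex-colored graph in which it is hard to tell whether some path sees every color exactly once or every path sees only a few colors. The color classes become the pieces of $G$ that have to be connected. A path that sees every color connects all pieces and also provides a fast way across the graph. If there is no such path, these two tasks must be paid for separately. We place many copies of the graph in series and nest the construction $h$ times. We then show that each of the $h$ levels needs its own fast paths, and that connectivity costs one more budget. The total is almost $(h+1)B$.

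Section~\ref{sec:pre} sets up the notation and the first round. Section~\ref{sec:decision} solves an approximate decision problem, and Section~\ref{sec:optimization} derives the approximation algorithms from it. The lower bound is proved in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:pre}

Let $K$ be the graph consisting of $G$ and all candidate edges. We give every edge of $G$ cost zero. For a subgraph $S$ of $K$, we write $c(S)$ and $\ell(S)$ for its total cost and total length, and $d_S(u,v)$ for the distance from $u$ to $v$ in $S$ with respect to $\ell$.

If $B=0$, no edge can be added. Further, $\lambda^*=0$ holds if and only if the zero-length edges of $K$ contain a spanning tree of cost at most $B$, and such a tree is found by a minimum spanning tree computation. We therefore assume $B\geq1$ and $\lambda^*\geq1$.

\begin{definition}
A value $\lambda$ is {\em feasible} if $K$ has a spanning tree $T$ with $c(T)\leq B$ and $\diam(T)\leq\lambda$. We call $T$ a {\em witness} for $\lambda$.
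\end{definition}

Witnesses are used only in the analysis. A shortest-path tree of an optimally augmented graph, from any root, gives the following.

\begin{observation}\label{obs:feasible}
Every $\lambda\geq2\lambda^*$ is feasible.
\end{observation}

We will use the next standard fact both for costs and for lengths.

\begin{observation}\label{obs:packing}
Consider a tree with non-negative edge weights of total weight $W$, and let $r>0$. A set of vertices whose pairwise distances in the tree exceed $r$ has size at most $\max\{1,2W/r\}$.
\end{observation}
\begin{proof}
Take a closed walk that traverses every edge twice. If the set has $s\geq2$ vertices, their first visits cut the walk into $s$ parts, each of weight more than $r$.
\end{proof}

The following lemma is the first round of our algorithm. It is essentially the construction behind the $(3k+2)$-approximation of Frati et al.~\cite{FGGM}. We include a proof because we need it for arbitrary costs.

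\begin{lemma}\label{lem:first}
If $\lambda$ is feasible, we can compute in polynomial time a set $X_0\subseteq V$ and a tree $S_1\subseteq K$ containing $X_0$ such that $|X_0|\leq q$, every vertex is within distance $\lambda$ of $X_0$ in $G$, $c(S_1)\leq B$, and $\ell(S_1)\leq3q\lambda$.
\end{lemma}
\begin{proof}
Let $X_0$ be a maximal set of vertices whose pairwise distances in $G$ exceed $\lambda$. A witness $T$ has at most $B$ candidate edges. Deleting them leaves at most $B+1$ subtrees of $G$, each of diameter at most $\lambda$. Each subtree contains at most one vertex of $X_0$, so $|X_0|\leq q$.

Assign to each vertex $v$ a vertex $x(v)\in X_0$ with $d_G(v,x(v))\leq\lambda$. Note that $x(v)=v$ for $v\in X_0$. Form a multigraph on $X_0$ that has an edge $x(u)x(v)$ of weight $c(uv)$ for every edge $uv$ of $K$ with $\ell(uv)\leq\lambda$. The edges of $T$ give a connected spanning subgraph of this multigraph, so its minimum spanning tree has weight at most $B$. Each of the fewer than $q$ edges of this tree corresponds to a walk $x(u),\ldots,u,v,\ldots,x(v)$ in $K$ of cost $c(uv)$ and length at most $3\lambda$. Let $S_1$ be a spanning tree of the union of $X_0$ and these walks.
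\end{proof}

\section{The Decision Problem}
\label{sec:decision}

In this section we are given an integer $\lambda\geq1$. Our task is either to assert that $\lambda$ is not feasible, or to find edges of cost at most $(h+\epsilon)B$ that reduce the diameter to $O(q^{1/h})\lambda$. Here $h\geq1$ is an integer and $\epsilon\in(0,1]$. We use the parameters
\[
\theta=\frac{1}{\lceil 6h/\epsilon\rceil},\qquad
J=1+\lceil\log_2(1/\theta)\rceil,\qquad
C=\frac{4}{\theta}\Big(\frac{5}{\theta}\Big)^{J},\qquad
\alpha=\lceil q^{1/h}\rceil .
\]
Note that $\theta\leq1/6$ and that $C=2^{O(\log^2(2h/\epsilon))}$.

\subsection{Connecting a Subset by a Cheap and Short Tree}

Assume that $\lambda$ is feasible, and fix a witness $T$. Let $X\subseteq V$ and let $p$ be an integer with $2\leq|X|\leq p$. We look for a tree containing $X$ whose cost is close to $B$ and whose total length is $O(p\lambda)$. The difficulty is to meet both bounds. For example, a minimum-cost spanning tree of $K$ costs at most $B$, but even its path between two vertices of $X$ may have length $\Omega(n\lambda)$.

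As is common in bicriteria network design (e.g.,~\cite{HH2,MRSRRH}), we combine cost and length into one weight. Define
\[
p_j=(5/\theta)^j\,p\quad(0\leq j\leq J),\qquad
r_j=\frac{\theta B}{p_{j-1}}\quad(1\leq j\leq J),\qquad
\Delta=\frac{\theta B}{2p_J}.
\]
Give each edge $e$ of $K$ the weight $w(e)=c(e)+(\Delta/\lambda)\,\ell(e)$, and let $d_w$ be the shortest-path distance in $K$ under $w$. Let $T(u,v)$ be the path of $T$ between $u$ and $v$. Since its length is at most $\lambda$,
\begin{equation}\label{eq:dom}
d_w(u,v)\leq c(T(u,v))+\Delta\qquad\text{for all }u,v\in V.
\end{equation}

We compute sets $X=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_J$. To obtain $Y_j$, start from $Y_{j-1}$ and repeatedly insert a vertex whose $d_w$-distance from the current set exceeds $r_j$, until there is none. Hence every vertex of $V$ is within $d_w$-distance $r_j$ of $Y_j$.

\begin{lemma}\label{lem:size}
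$|Y_j|\leq p_j$ for each $j\in[0,J]$.
\end{lemma}
\begin{proof}
This is true for $j=0$. Let $j\geq1$. Any two vertices $u,v$ of $Y_j\setminus Y_{j-1}$ satisfy $d_w(u,v)>r_j$. Since $\Delta\leq r_j/2$, inequality~\eqref{eq:dom} gives $c(T(u,v))>r_j/2$. By Observation~\ref{obs:packing}, there are at most $4B/r_j=4p_{j-1}/\theta$ such vertices. By induction, $|Y_j|\leq(1+4/\theta)p_{j-1}\leq p_j$.
\end{proof}

Let $M_j$ be the weight of a minimum spanning tree of the complete graph on $Y_j$ with edge weights $d_w$. Let $T_j$ be the smallest subtree of $T$ that contains $Y_j$. The next lemma improves on the usual doubling argument, in that only the edges of $T_j$ outside $T_{j-1}$ are paid for twice.

\begin{lemma}\label{lem:mst}
$M_j\leq 2c(T_j)-c(T_{j-1})+5\theta B$ for each $j\in[1,J]$.
\end{lemma}
\begin{proof}
Cut $T_{j-1}$ at its vertices of degree at least three. This partitions its edges into paths, which we call {\em segments}. All leaves of $T_{j-1}$ are in $Y_{j-1}$, so there are at most $2p_{j-1}$ segments. There is at least one because $|X|\geq2$.

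The edges of $T_j$ outside $T_{j-1}$ form subtrees, each meeting $T_{j-1}$ in a single vertex. Assign each such subtree to one segment containing that vertex. For each segment, take a walk from one end to the other that traverses the segment once and every edge of its assigned subtrees twice. These walks together visit all vertices of $T_j$, and their total cost is $2c(T_j)-c(T_{j-1})$. Assign each vertex of $Y_j$ to one walk that visits it.

For every vertex $z$, fix a vertex $\hat z\in Y_j$ with $d_w(z,\hat z)\leq r_j$. Consider one of the walks, say from $z$ to $z'$, and let $y_1,\ldots,y_s$ be its assigned vertices in the order of their first visits. Apply~\eqref{eq:dom} to the consecutive pairs of $z,y_1,\ldots,y_s,z'$, and then use the triangle inequality at both ends. It follows that the sequence $\hat z,y_1,\ldots,y_s,\hat z'$ has total $d_w$-weight at most the cost of the walk plus $(s+1)\Delta+2r_j$.

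These sequences use only vertices of $Y_j$, and they use all of them. Two segments with a common end $z$ give sequences with the common vertex $\hat z$. Hence the sequences form a connected graph on $Y_j$, and
\[
M_j\leq 2c(T_j)-c(T_{j-1})+(p_j+2p_{j-1})\Delta+4p_{j-1}r_j .
\]
Finally, $(p_j+2p_{j-1})\Delta\leq2p_J\Delta=\theta B$ and $4p_{j-1}r_j=4\theta B$.
\end{proof}

\begin{lemma}\label{lem:scale}
$M_j\leq(1+6\theta)B$ for some $j\in[1,J]$.
\end{lemma}
\begin{proof}
Let $b_j=B-c(T_j)$, so that $0\leq b_j\leq B$. Lemma~\ref{lem:mst} says that $M_j\leq B+b_{j-1}-2b_j+5\theta B$. If the lemma were false, we would have $b_{j-1}>2b_j+\theta B$ for every $j\in[1,J]$. Then $b_{J-1}>\theta B$, and so $b_0>2^{J-1}\theta B\geq B$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $\lambda$ is feasible. Given a non-empty set $X$ of at most $p$ vertices, we can compute in polynomial time a tree $S\subseteq K$ containing $X$ with $c(S)\leq(1+6\theta)B$ and $\ell(S)\leq Cp\lambda$.
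\end{lemma}
\begin{proof}
The case $|X|=1$ is trivial. Otherwise, compute all sets $Y_j$ and choose the index $j\in[1,J]$ that minimizes $M_j$. Replace each edge of the minimum spanning tree of $Y_j$ by a $w$-shortest path in $K$, and let $S$ be a spanning tree of the union of these paths. By Lemma~\ref{lem:scale}, $c(S)\leq w(S)\leq(1+6\theta)B\leq2B$. Moreover,
\[
\ell(S)\leq\frac{\lambda}{\Delta}\,w(S)\leq\frac{2B\lambda}{\Delta}=\frac{4p_J\lambda}{\theta}=Cp\lambda.\qedhere
\]
\end{proof}

\subsection{Performing the $h$ Rounds}

A tree of small total length has a small set of vertices that is close to all the others. This lets us apply Lemma~\ref{lem:key} to smaller and smaller sets. The complete decision algorithm is given in the next proof.

\begin{theorem}\label{theo:decision}
Given an integer $\lambda\geq1$, in time polynomial in the input size, $h$, and $1/\epsilon$, we can either correctly assert that $\lambda$ is not feasible or compute a set $F$ of candidate edges with
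\[
c(F)\leq(h+\epsilon)B\qquad\text{and}\qquad\diam(G+F)\leq6hC\alpha\lambda .
\]
For $h=1$, the set also satisfies $c(F)\leq B$.
\end{theorem}
\begin{proof}
Suppose first that $\lambda$ is feasible. We compute trees $S_1,\ldots,S_h$ and non-empty sets $X_0\supseteq X_1\supseteq\cdots\supseteq X_h$ with $|X_i|\leq\alpha^{h-i}$. The set $X_0$ comes from Lemma~\ref{lem:first}, and $|X_0|\leq q\leq\alpha^h$.

In round $i\in[1,h]$, we first compute a tree $S_i$ containing $X_{i-1}$ with $\ell(S_i)\leq C\alpha^{h-i+1}\lambda$. We use Lemma~\ref{lem:first} if $i=1$, and Lemma~\ref{lem:key} with $p=\alpha^{h-i+1}$ otherwise. Then we let $X_i$ be a maximal subset of $X_{i-1}$ whose pairwise distances in $S_i$ exceed $2C\alpha\lambda$. Observation~\ref{obs:packing} gives $|X_i|\leq\alpha^{h-i}$. By maximality, every vertex of $X_{i-1}$ is within distance $2C\alpha\lambda$ of $X_i$ in $S_i$.

Let $F$ be the set of candidate edges in $S_1\cup\cdots\cup S_h$. Then
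\[
c(F)\leq B+(h-1)(1+6\theta)B\leq(h+\epsilon)B,
\]
and the middle expression equals $B$ if $h=1$. The set $X_h$ is a single vertex, and every vertex is within distance $\lambda+2hC\alpha\lambda$ of it in $G+F$. Hence $\diam(G+F)\leq6hC\alpha\lambda$.

For an arbitrary $\lambda$, we run the same steps, which always take polynomial time, and check the stated bounds on the cost and the diameter. If the multigraph in Lemma~\ref{lem:first} is disconnected or a bound is violated, then $\lambda$ is not feasible.
\end{proof}

\section{The Optimization Problem}
\label{sec:optimization}

We now search for a suitable $\lambda$. We say that the decision algorithm {\em succeeds} if it returns a set $F$.

\begin{theorem}\label{theo:upper}
For every integer $h\geq1$ and every $\epsilon\in(0,1]$, BCMD has a deterministic $(h+\epsilon,\,12hC\lceil q^{1/h}\rceil)$-approximation, where $C=2^{O(\log^2(2h/\epsilon))}$. Its running time is polynomial in the input size, $h$, and $1/\epsilon$. For $h=1$ it does not exceed the budget $B$.

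In particular, there is a $(\beta,O(q^{1/\lfloor\beta\rfloor}))$-approximation for $\beta=1$ and for every non-integer constant $\beta>1$.
\end{theorem}
\begin{proof}
We maintain integers $\lambda_1<\lambda_2$ such that $\lambda_1<2\lambda^*$ and the decision algorithm succeeds on $\lambda_2$. Initially $\lambda_1=0$ and $\lambda_2=\ell(K)$, which is feasible because $\lambda^*$ is finite. Run the decision algorithm on $\lambda=\lfloor(\lambda_1+\lambda_2)/2\rfloor$. If it succeeds, set $\lambda_2=\lambda$. Otherwise $\lambda<2\lambda^*$ by Observation~\ref{obs:feasible}, and we set $\lambda_1=\lambda$. Stop when $\lambda_2=\lambda_1+1$. Then $\lambda_2\leq2\lambda^*$, and the set computed for $\lambda_2$ has the required properties by Theorem~\ref{theo:decision}.

For a non-integer $\beta$, take $h=\lfloor\beta\rfloor$ and a constant $\epsilon\in(0,\beta-h]$.
\end{proof}

For fixed $h$, the choice $\epsilon=2^{-\lceil(\log_2q)^{1/3}\rceil}$ gives $C=q^{o(1)}$. This is the $(h+o(1),q^{1/h+o(1)})$-approximation mentioned in Section~\ref{sec:intro}.

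In the bounded-diameter minimum-cost spanning tree problem, we are given a graph $K$ with non-negative integer costs and lengths, and an integer $\lambda\geq1$ such that $K$ has a spanning tree of diameter at most $\lambda$. Let $\OPT$ be the least cost of such a tree.

\begin{corollary}\label{cor:treeupper}
For $\beta=1$ and for every non-integer constant $\beta>1$, a spanning tree of cost at most $\beta\cdot\OPT$ and diameter $O(n^{1/\lfloor\beta\rfloor})\lambda$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
Let $G$ be the spanning subgraph formed by the edges of cost zero. If $\diam(G)\leq\lambda$, return a shortest-path tree of $G$. Otherwise $\OPT\geq1$. The value $\lambda$ is feasible for every budget $B\geq\OPT$. A binary search on $B$, as in the previous proof, therefore finds a budget $B\leq\OPT$ for which the decision algorithm returns a set $F$. Return a shortest-path tree of $G+F$, whose diameter is at most $2\diam(G+F)$.
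\end{proof}

\section{The Lower Bound}
\label{sec:lower}

In this section we show that the exponent in Theorem~\ref{theo:upper} cannot be lowered, even for paths with unit costs. Sections~\ref{sec:gadgets} and~\ref{sec:colorful} provide a hard problem about colored paths. Section~\ref{sec:construction} turns it into an instance of BCMD, which is analyzed in Section~\ref{sec:counting}.

\subsection{Gadgets and Their Products}
\label{sec:gadgets}

\begin{definition}
A {\em network} is a directed acyclic graph with a {\em source} and a {\em sink} that is built by the following rules, applied to vertex-disjoint networks.
\begin{enumerate}
\item A single vertex is a network, and it is both the source and the sink.
\item Given networks $A$ and $Z$, add an arc from the sink of $A$ to the source of $Z$.
\item Given networks $A,D_1,\ldots,D_s,Z$ with $s\geq1$, add for each $i$ an arc from the sink of $A$ to the source of $D_i$ and an arc from the sink of $D_i$ to the source of $Z$.
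\end{enumerate}
In rules 2 and 3, the new source is that of $A$ and the new sink is that of $Z$. A {\em route} is a directed path from the source to the sink.
\end{definition}

Our problem is undirected, so we need to know that the directions can be ignored.

\begin{observation}\label{obs:route}
In the undirected graph underlying a network, every simple path from the source to the sink is a route.
\end{observation}
\begin{proof}
We use induction on the construction. In rules 2 and 3, $A$ is attached to the rest only through its sink, and $Z$ only through its source. So the path begins with a simple source-to-sink path of $A$, ends with one of $Z$, and avoids $A$ and $Z$ in between. In rule 3, the part in between lies in a single $D_i$ and leads from its source to its sink. All of these parts are routes by induction.
\end{proof}

\begin{definition}
A {\em gadget of order $m$} is a network whose vertices are colored with $m$ colors, such that every color is used and every route has exactly $m$ vertices. A route is {\em rainbow} if it contains every color, necessarily exactly once.
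\end{definition}

Let $A$ and $A'$ be gadgets of orders $m$ and $m'$. Their {\em product} $A\circ A'$ is obtained by replacing every vertex $v$ of $A$ by a copy of $A'$. An arc $uv$ of $A$ becomes an arc from the sink of the copy for $u$ to the source of the copy for $v$. If $v$ has color $\chi$, then a vertex of color $\chi'$ in its copy receives the color $(\chi,\chi')$.

Substituting networks for the single vertices of rule 1 again gives a network. A route of $A\circ A'$ is a route of $A$ in which every vertex is replaced by some route of $A'$. Hence $A\circ A'$ is a gadget of order $mm'$, and it has a rainbow route if both $A$ and $A'$ have one. The product is associative. We write $A^t$ for the product of $t$ copies of $A$, where $A^0$ is a single vertex.

\subsection{Hardness of Finding a Colorful Route}
\label{sec:colorful}

The ideas in this subsection are known. We use a set system in the style of Lund and Yannakakis~\cite{LY} and amplify the gap by recursive composition, as was done for group Steiner trees~\cite{HK} and for paths in series-parallel graphs~\cite{CMM}. See also~\cite{CP} for the problem of finding a walk that meets many groups. We give the proofs because we need the exact form of Lemma~\ref{lem:gadget}.

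A {\em label cover} instance consists of a bipartite graph $(V_1\cup V_2,\Phi)$ without isolated vertices, alphabets $\Sigma_1$ and $\Sigma_2$, and a map $\pi_e:\Sigma_1\to\Sigma_2$ for each edge $e\in\Phi$. A {\em labeling} gives each vertex of $V_i$ a label from $\Sigma_i$. It {\em satisfies} the edge $e=uv$, with $u\in V_1$, if $\pi_e$ maps the label of $u$ to the label of $v$. We use the following consequence of the PCP theorem and the parallel repetition theorem.

\begin{theorem}[\cite{ALMSS,Raz}]\label{theo:labelcover}
For every constant $\xi>0$ there are fixed finite alphabets $\Sigma_1,\Sigma_2$ for which it is NP-hard to distinguish the label cover instances in which some labeling satisfies all edges from those in which every labeling satisfies at most a $\xi$ fraction of the edges.
\end{theorem}

\begin{lemma}\label{lem:base}
Let $R\geq1$ be a constant integer and let $\gamma=4^{-R}/6$. Given a gadget $A$ of order at least two, it is NP-hard to distinguish the case that $A$ has a rainbow route from the case that any $R$ routes of $A$, not necessarily distinct, together miss at least a $\gamma$ fraction of the colors.
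\end{lemma}
\begin{proof}
Take an instance from Theorem~\ref{theo:labelcover} with $\xi=1/(2R^2)$, and let $U=\Phi\times\{0,1\}^{\Sigma_2}$. For $u\in V_1$, $\sigma\in\Sigma_1$, $v\in V_2$, and $\tau\in\Sigma_2$, define
\[
U(u,\sigma)=\{(e,x)\in U\mid u\in e,\ x_{\pi_e(\sigma)}=1\},\qquad
U(v,\tau)=\{(e,x)\in U\mid v\in e,\ x_\tau=0\}.
\]
The size of each such set is $2^{|\Sigma_2|-1}$ times the degree of its vertex, whatever the label is. So if we choose one label for each vertex, the sizes of the chosen sets add up to $|U|$. Every $(e,x)\in U$ lies in some set: in a set of the second kind if $x$ has a zero, and in a set of the first kind otherwise.

Let $u_1,\ldots,u_\nu$ be the vertices of $V_1\cup V_2$. The gadget $A$ has vertices $z_0,\ldots,z_\nu$, each with a color of its own. Its source is $z_0$ and its sink is $z_\nu$. For every $i$ and every label $\sigma$ of $u_i$, there is a directed path from $z_{i-1}$ to $z_i$ with one new interior vertex of each color in $U(u_i,\sigma)$. This is a network by rules 2 and 3. Its routes correspond to the labelings, and it is a gadget of order $|U|+\nu+1$. Since $\nu\leq2|\Phi|\leq|U|$, the order is at most $3|U|$.

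Suppose a labeling satisfies all edges. Then each $(e,x)$ lies in the chosen set of exactly one endpoint of $e$, so the corresponding route is rainbow.

Now suppose that every labeling satisfies at most a $\xi$ fraction of the edges. Any $R$ routes give each vertex $u$ a non-empty list $I(u)$ of at most $R$ labels. Call an edge $e=uv$ {\em consistent} if $\pi_e(I(u))$ meets $I(v)$. Choosing the labels independently and uniformly from the lists satisfies each consistent edge with probability at least $1/R^2$. Hence at most a fraction $R^2\xi=1/2$ of the edges are consistent. If $e=uv$ is not consistent, then at least a $4^{-R}$ fraction of the vectors $x$ are $0$ on $\pi_e(I(u))$ and $1$ on $I(v)$. For each such $x$, none of the routes contains the color $(e,x)$. So the routes miss at least $4^{-R}|U|/2$ colors, which is at least a $\gamma$ fraction of all colors.
\end{proof}

\begin{lemma}\label{lem:gadget}
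Let $\delta\in(0,1)$ be a constant. Given a gadget $\Gamma$ of order $m\geq10/\delta$, it is NP-hard to distinguish the following two cases.
\begin{itemize}
\item {\em Yes case:} $\Gamma$ has a rainbow route.
\item {\em No case:} every route of $\Gamma$ contains at most $\delta m$ distinct colors.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:base} with $R=\lceil2/\delta\rceil$. Choose a constant $t$ with $(1-\gamma)^t\leq\delta/2$ and $2^t\geq10/\delta$, and let $\Gamma=A^t$. If $A$ has a rainbow route, so does $\Gamma$.

Consider the other case of Lemma~\ref{lem:base}. Let $f_i$ be the largest fraction of the colors of $A^i$ that occur on a single route, so $f_0=1$. A route $Q'$ of $A^{i+1}=A^i\circ A$ arises from a route $Q$ of $A^i$. Let $f\leq f_i$ be the fraction of colors that occur on $Q$. Since $Q$ has as many vertices as $A^i$ has colors, at most a $1/R$ fraction of the colors occur on $Q$ more than $R$ times. If a color $\chi$ occurs between $1$ and $R$ times, then $Q'$ misses at least a $\gamma$ fraction of the colors $(\chi,\cdot)$. If $\chi$ does not occur, $Q'$ misses all of them. So the fraction of colors on $Q'$ is at most $f-\gamma(f-1/R)$, and
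\[
f_{i+1}\leq(1-\gamma)f_i+\gamma/R .
\]
By induction, $f_t\leq1/R+(1-\gamma)^t\leq\delta$.
\end{proof}

\subsection{Constructing the Path}
\label{sec:construction}

Fix constants $\beta\geq1$ and $\eta>0$, and let $h=\lfloor\beta\rfloor$. We may assume $\eta<1/h$. Choose a constant $\delta\in(0,1)$ and a constant integer $a\geq1$ such that
\begin{equation}\label{eq:constants}
h+1-(h^2+5h+1)\delta>\beta\qquad\text{and}\qquad(a+1)h\eta\geq h+2 .
\end{equation}
Let $\Gamma$ be a gadget from Lemma~\ref{lem:gadget}, with order $m$ and with $g$ vertices, and let $L=g^a$. Thus $L\geq g\geq m\geq10/\delta$. Let $\Lambda$ be a directed path whose vertices have the colors $1,\ldots,L$ in this order. It is a gadget of order $L$. Define
\[
W=\Lambda\circ\Gamma\qquad\text{and}\qquad H=W^h .
\]
The gadget $H$ has order $N=(Lm)^h$ and has $(Lg)^h$ vertices. Its colors are the sequences $(j_1,\chi_1,\ldots,j_h,\chi_h)$ in which each $j_i$ is in $[1,L]$ and each $\chi_i$ is a color of $\Gamma$. Each color is used by at most $g^h$ vertices.

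We now define a path $P$. List the vertices of $H$ so that vertices of equal color are consecutive, and insert after each of them a {\em dummy} vertex of the same color. Let $P$ be the path through this list. It has $n=2(Lg)^h$ vertices. The vertices of one color form a subpath of $P$, which we call a {\em class}. The lengths are as follows.
\begin{enumerate}
\item An edge of $P$ inside a class has length $N$. We call it a {\em class edge}.
\item A pair of vertices joined by an arc of $H$ has length $1$. We call it a {\em link}. No link is an edge of $P$, because every edge of $P$ has a dummy endpoint.
\item Every other pair of vertices has length $LN$. This includes the edges of $P$ between different classes.
\end{enumerate}
Every non-adjacent pair is a candidate edge of cost one, and the budget is $k=N-1$. Since $a$ and $h$ are constants, the construction takes polynomial time.

\begin{lemma}\label{lem:yes}
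In the yes case, there are $k$ links that together with the class edges form a spanning tree of diameter at most $5g^hN$. Hence $\lambda^*\leq5g^hN$.
\end{lemma}
\begin{proof}
The gadget $H$ has a rainbow route. It consists of $N-1$ links and has exactly one vertex in each class. A class has at most $2g^h$ vertices, so every vertex is within distance $2g^hN$ of the route. The diameter is thus at most $4g^hN+N$.
\end{proof}

\subsection{Counting the New Edges in the No Case}
\label{sec:counting}

Suppose we are in the no case, and let $F$ be any set of candidate edges with
\[
\diam(P+F)\leq\delta LN .
\]
Our goal is to show that $|F|>\beta k$. The bound on the diameter has the following immediate consequence.

\begin{observation}\label{obs:few}
Any two vertices are joined by a simple path that uses only class edges and links of $F$, and that has at most $\delta L$ class edges.
\end{observation}

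We group the classes by prefixes of their colors. For $i\in[1,h+1]$ and a prefix $\kappa=(j_1,\chi_1,\ldots,j_{i-1},\chi_{i-1})$, the vertices whose colors begin with $\kappa$ form an {\em $i$-region}. If $i\leq h$, the vertices whose colors begin with $(\kappa,j)$ form an {\em $i$-block}, and $j$ is the {\em position} of this block. Thus an $i$-region consists of $L$ $i$-blocks, and an $i$-block consists of $m$ $(i+1)$-regions. The $(h+1)$-regions are the classes. Each $i$-block contains $N_i=m(Lm)^{h-i}$ classes.

Write $H=(W^{i-1}\circ\Lambda)\circ(\Gamma\circ W^{h-i})$. This shows that the non-dummy vertices of the $i$-block $(\kappa,j)$ are partitioned into copies of $\Gamma\circ W^{h-i}$, one for each vertex of color $(\kappa,j)$ in $W^{i-1}\circ\Lambda$. We call these copies the {\em lanes} of the block. If $1<j<L$, a vertex of color $(\kappa,j)$ in $W^{i-1}\circ\Lambda$ is adjacent only to its predecessor and its successor in its copy of $\Lambda$. Further, a route of a lane arises from a route of $\Gamma$, which contains at most $\delta m$ colors. We record these facts.

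\begin{observation}\label{obs:lane}
Consider a lane of the $i$-block $(\kappa,j)$.
\begin{enumerate}
\item If $1<j<L$, exactly two links join the lane to vertices outside it. One joins its source to the block $(\kappa,j-1)$, and the other joins its sink to the block $(\kappa,j+1)$.
\item Every route of the lane has $N_i-1$ links and meets at most $\delta m$ of the $(i+1)$-regions in the block.
\end{enumerate}
\end{observation}

We say that a block is {\em crossed} if $F$ contains all links of some route of one of its lanes.

\begin{lemma}\label{lem:crossed}
For each $i\in[1,h]$, every $i$-region has at most $3\delta L$ $i$-blocks that are not crossed.
\end{lemma}
\begin{proof}
Fix an $i$-region. Let $u$ be the number of its uncrossed $i$-blocks at positions other than $1$ and $L$. We claim that $u\leq2\delta L+2$. This proves the lemma, since then $u+2\leq2\delta L+4\leq3\delta L$.

Assume $u\geq1$. Let $j^*$ be the $\lceil u/2\rceil$-th smallest of these $u$ positions. At least $u/2-1$ of them lie on each side of $j^*$. Take the path of Observation~\ref{obs:few} from a vertex at position $j^*$ to a vertex at position $1$ of the region. Let $Q$ be its initial part, up to the first vertex at position $1$ or $L$. By Observation~\ref{obs:lane}(1), $Q$ stays in the region, and each of its edges changes the position by at most one. Suppose that $Q$ ends at position $L$. The other case is symmetric.

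Consider an uncrossed block at a position $j$ with $j^*<j<L$. The path $Q$ has a subpath that starts at position $j-1$, ends at position $j+1$, and has all of its interior vertices at position $j$. Suppose this subpath has no class edge. By Observation~\ref{obs:lane}(1), it enters a lane of the block at the source, stays in that lane, and leaves it at the sink. By Observation~\ref{obs:route}, it contains a route of the lane. Then the block is crossed, a contradiction.

Hence $Q$ has a class edge inside each such block. It follows that $u/2-1\leq\delta L$, which proves the claim.
\end{proof}

By Lemma~\ref{lem:crossed}, each of the $h$ levels needs almost $N$ links. In the yes case, a single route serves all levels and also connects all classes. The next lemma shows that in the no case these $h+1$ requirements are almost additive.

\begin{lemma}\label{lem:no}
In the no case, every set $F$ with $\diam(P+F)\leq\delta LN$ has more than $\beta k$ links.
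\end{lemma}
\begin{proof}
For each $i\in[1,h]$ and each crossed $i$-block, fix one route that shows it to be crossed, and {\em mark} the $(i+1)$-regions that this route meets. We call a class or a block {\em covered} if it is contained in a marked region. By Observation~\ref{obs:lane}(2), the marked $(i+1)$-regions contain at most $\delta N$ classes for each $i$. Hence at most $h\delta N$ classes are covered.

We call a block {\em good} if it is crossed and not covered. We claim that the fixed routes of any two good blocks are vertex-disjoint. This is clear if the blocks are disjoint. Otherwise, one is an $i$-block and the other is an $i'$-block inside it, with $i'>i$. The inner block lies in a single $(i+1)$-region, which is not marked because the inner block is not covered. So the route of the outer block does not meet this region, and the claim follows.

Consider any $i\in[1,h]$. The $i$-blocks partition the $N$ classes. The uncrossed $i$-blocks contain at most $3\delta N$ classes by Lemma~\ref{lem:crossed}, and the covered $i$-blocks contain at most $h\delta N$ classes. So the good $i$-blocks contain at least $(1-(h+3)\delta)N$ classes. Each good $i$-block has $N_i$ classes, and its route has $N_i-1\geq(1-\delta)N_i$ links, since $N_i\geq m\geq1/\delta$. Summing over all $i$ and using the claim, we see that the routes of the good blocks contain at least
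\begin{equation}\label{eq:routes}
h\,(1-(h+4)\delta)\,N
\end{equation}
distinct links of $F$. Both endpoints of each of these links lie in covered classes.

It remains to count the links needed for connectivity. By Observation~\ref{obs:few}, the class edges and the links of $F$ form a connected spanning graph. Contract each uncovered class into a node, and merge all covered classes into one further node. The class edges and the links counted in~\eqref{eq:routes} become loops. The resulting graph is connected and has at least $(1-h\delta)N$ nodes. So $F$ contains at least $(1-h\delta)N-1$ other links.

Since $1\leq\delta N$, the total number of links in $F$ is at least
\[
h(1-(h+4)\delta)N+(1-h\delta)N-\delta N=\big(h+1-(h^2+5h+1)\delta\big)N .
\]
By~\eqref{eq:constants}, this exceeds $\beta N>\beta k$.
\end{proof}

We can now complete the reduction.

\begin{theorem}\label{theo:lower}
Let $\beta\geq1$ and $\eta>0$ be constants. Unless $\mathrm{P}=\mathrm{NP}$, BCMD has no $(\beta,\,n^{1/\lfloor\beta\rfloor-\eta})$-approximation, even if $G$ is a path, all lengths are positive, every non-adjacent pair is a candidate edge of cost one, and the budget $k$ is less than $n$. In particular, it then has no $(\beta,\,k^{1/\lfloor\beta\rfloor-\eta})$-approximation.
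\end{theorem}
\begin{proof}
Given a gadget $\Gamma$ from Lemma~\ref{lem:gadget}, construct the instance of Section~\ref{sec:construction}. We have $n=2g^{(a+1)h}$, so~\eqref{eq:constants} gives
\[
n^{1/h-\eta}\leq2g^{(a+1)(1-h\eta)}\leq2g^{a-h-1}.
\]
Since $g\geq10/\delta$, it follows that
\begin{equation}\label{eq:gap}
n^{1/h-\eta}\cdot5g^hN\leq10g^{a-1}N\leq\delta LN .
\end{equation}

Suppose there is a $(\beta,n^{1/h-\eta})$-approximation, and let $F$ be its output, so that $|F|\leq\beta k$. In the yes case, Lemma~\ref{lem:yes} and~\eqref{eq:gap} give $\diam(P+F)\leq\delta LN$. In the no case, Lemma~\ref{lem:no} gives $\diam(P+F)>\delta LN$. Computing $\diam(P+F)$ thus distinguishes the two cases in polynomial time, and $\mathrm{P}=\mathrm{NP}$ by Lemma~\ref{lem:gadget}.
\end{proof}

The same instance shows that the exponent in Corollary~\ref{cor:treeupper} is optimal.

\begin{corollary}\label{cor:treelower}
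Let $\beta\geq1$ and $\eta>0$ be constants. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for the bounded-diameter minimum-cost spanning tree problem always returns a spanning tree of cost at most $\beta\cdot\OPT$ and diameter at most $n^{1/\lfloor\beta\rfloor-\eta}\lambda$, even if all costs are $0$ or $1$.
\end{corollary}
\begin{proof}
Let $K$ consist of the class edges, with cost $0$, and the links, with cost $1$, and let $\lambda=5g^hN$. Run the algorithm on this instance for at most its polynomial time bound. In the yes case, $\OPT\leq k$ by Lemma~\ref{lem:yes}. By~\eqref{eq:gap}, the algorithm then returns a spanning tree of cost at most $\beta k$ and diameter at most $\delta LN$. In the no case, there is no such tree by Lemma~\ref{lem:no}. Checking the output distinguishes the two cases.
\end{proof}

\end{document}
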